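\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\TT{\mathbb T}
\newcommand\e{\varepsilon}
\newcommand\pa{\partial}
\newcommand\cE{\mathcal E}
\newcommand\cT{\mathcal T}
\newcommand\cD{\mathcal D}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\bL{\mathbf L}
\newcommand\sgn{\operatorname{sgn}}
\renewcommand\Re{\operatorname{Re}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Complete local dynamics at the onset of galloping\\ for viscous shock waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Texier and Zumbrun showed that a viscous Lax shock losing stability through a
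conjugate pair of eigenvalues gives rise to time-periodic, or ``galloping'',
shocks. We determine the large-time behavior of all solutions that remain in an
unweighted $H^1$ neighborhood of the shock, independent of the bifurcation
parameter. No nondegeneracy condition is placed on the nonlinearity. Every such
solution approaches the set of steady and galloping shocks, and a single one of
them if the perturbation is also small in $L^1$. A scalar amplitude equation
gives a necessary and sufficient condition for asymptotic stability of each
wave. The obstacle is essential spectrum touching the imaginary axis, so that no
center manifold theorem applies. We use instead the potential of the
Lyapunov--Schmidt bifurcation function as a Lyapunov function. The key step is a
space-time estimate showing that the drop in this potential controls all the
waves radiated by the shock.
\end{abstract}

\tableofcontents

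\section{Introduction}

Motivated by the pulsating instabilities of detonation fronts, Texier and
Zumbrun \cite{TZ2} proved a Poincar\'e--Hopf theorem for viscous shock waves of
systems of conservation laws. It gives existence and local uniqueness of a
branch of time-periodic solutions. We study here the fate of all the other
solutions near the shock. Our main result is that they are governed by a scalar
equation $\dot a=g(a,\e)$ for the amplitude of oscillation, uniformly in the
bifurcation parameter $\e$ and however degenerate $g$ may be.

With a spectral gap, this would follow by center manifold reduction. For
systems there is no gap, and each change of amplitude may send slowly decaying
waves along the outgoing characteristics. Moreover, a solution may rest for an
arbitrarily long time near an unstable wave before moving to a stable one. This
rules out the usual iteration on temporal decay rates. We work instead with
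space-time norms that are invariant under translation in time.

\subsection{Equations and assumptions}

Consider a family of standing shock profiles $\bar u^\e(x)$, with endstates
$u^\e_\pm$, of
\begin{equation}\label{sys}
u_t=\mathcal F(\e,u):=u_{xx}-F(\e,u)_x,\qquad x\in\R,\quad u\in\R^n,
\end{equation}
for $\e$ near $0\in\R^d$. Set
\[
A^\e(x)=F_u(\e,\bar u^\e(x)),\qquad A^\e_\pm=F_u(\e,u^\e_\pm),\qquad
L(\e)=\pa_x^2-\pa_xA^\e .
\]
We write $\bar u,u_\pm,A,A_\pm,L$ for the values at $\e=0$. An eigenvalue
$c_k^\pm$ of $A_\pm$ is \emph{incoming} if $\pm c_k^\pm<0$ and \emph{outgoing}
if $\pm c_k^\pm>0$. Let $P_\pm$ be the spectral projection of $A_\pm$ for its
incoming eigenvalues. We assume:

\begin{itemize}
\item[(H0)] $F\in C^2$, and $\e\mapsto\bar u^\e$ is $C^1$ in the supremum norm.
\item[(H1)] The eigenvalues of $A_+$ and of $A_-$ are real, simple and nonzero,
and $n+1$ of them in all are incoming (Lax type).
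\item[(D1)] The solutions of $w'=Aw$ decaying at both $\pm\infty$ are the
multiples of $\bar u'$, and
$\R^n=\ker P_-\oplus\ker P_+\oplus\R(u_+-u_-)$.
\item[(D2)] The $L^2$ spectrum of $L$ in $\{\Re\lambda\ge0\}\setminus\{0\}$
consists of two algebraically simple eigenvalues $\pm i\tau$, $\tau>0$.
\end{itemize}
Condition (D1) is transversality of the profile together with the Liu--Majda
condition. It is equivalent to simplicity of the zero of the Evans function at
the origin; see \cite{GZ,ZH} and \cite[Section 1.2.2]{TZ2}. Let $\lambda(\e)$
be the eigenvalue continuing $i\tau$, and $\gamma(\e)=\Re\lambda(\e)$. The
hypotheses of \cite[Theorem 1.3]{TZ2} comprise those above and the crossing
condition
\begin{itemize}
\item[(T)] $d=1$, $\gamma'(0)>0$, and $L(\e)$ has no spectrum in
$\{\Re\lambda>0\}$ other than $\lambda(\e)$, $\overline{\lambda(\e)}$.
\end{itemize}
We assume (T) only where it is mentioned.

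\subsection{Previous results}

When an exponential weight restores a spectral gap, as for scalar models, there
is a center manifold \cite{TZ1}. The periodic wave of amplitude $a$ then exists
at a parameter value $\e(a)$. It is stable with asymptotic phase if $\e'(a)>0$
and unstable if $\e'(a)<0$; see \cite[Proposition 1.1]{TZ2}.

For systems, \cite[Theorem 1.3]{TZ2} gives the branch, with algebraic spatial
decay and with uniqueness among solutions whose periods lie in a fixed compact
interval. Its authors doubt that a center manifold exists. They leave stability
open, suggesting that the criterion $\e'(a)>0$ remains valid. Exponential
localization was obtained in \cite{SS,TZ3}, and physical viscosity and
detonations were treated in \cite{TZ3,TZ4}.

Sandstede and Scheel \cite{SS} proved exchange of \emph{spectral} stability at
nondegenerate super- and subcritical bifurcations. Beck, Sandstede and Zumbrun
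\cite{BSZ} then proved that a spectrally stable time-periodic Lax shock is
nonlinearly stable with asymptotic phase, for $F\in C^3$ and perturbations $v_0$
with $\|(1+x^2)^{3/4}v_0\|_{H^3}$ small. Together these are the closest results
to ours. They concern one wave at a time, in a neighborhood that necessarily
shrinks to zero at the bifurcation point. The same is true of the conditional
stability theorem of \cite{Z} for the unstable steady shock. Thus they do not
cover the passage from steady to galloping motion, the critical value $\e=0$, or
degenerate waves.

For steady Lax and undercompressive shocks of systems, Yang and Zumbrun
\cite{YZ} prove orbital stability under small perturbations in $L^1\cap H^4$,
and point out that the existing proofs of phase convergence need algebraic
weights. Exchange of stability without a spectral gap was studied for other
models in \cite{KS,BKSS}.

\subsection{Main results}

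Write $\langle f,h\rangle=\int f\cdot h\,dx$, without complex conjugation, and
$H^s_\rho=\{w:e^{\rho(1+x^2)^{1/2}}w\in H^s\}$, $L^2_\rho=H^0_\rho$. Let $\phi$
and $\tilde\phi$ be eigenfunctions for $i\tau$ of $L$ and of its transpose, with
$\langle\tilde\phi,\phi\rangle=1$. Fix a real $\psi\in C_c^\infty$ with
$\langle\psi,\bar u'\rangle=1$. We first define the amplitude equation.

\begin{prop}\label{red}
Assume {\rm(H0), (H1), (D1), (D2)}. For some $\rho>0$ and all small $\e$ and
$z\in\C$, there are real profiles $U^\e(z)$ with
\begin{equation}\label{size}
C^{-1}|z|\le\|U^\e(z)-\bar u^\e\|_{H^2_\rho}\le C|z|,
\end{equation}
and real $C^1$ functions $\Gamma(a,\e)$, $\omega(a,\e)$, even in $a$, with
$\Gamma(0,\e)+i\omega(0,\e)=\lambda(\e)$, such that
\[
u^{a,\e}(\cdot,t):=U^\e\big(ae^{i\omega(a,\e)t}\big)
\quad\text{solves \eqref{sys} whenever}\quad g(a,\e):=a\,\Gamma(a,\e)=0 .
\]
Under {\rm(T)}, $\Gamma(a,\e)$ is a positive continuous multiple of $\e-\e(a)$,
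where $\e(\cdot)$ is an even $C^1$ function with $\e(0)=0$.
\end{prop}

The zero $a=0$ of $g$ is the steady shock. Every function $H^1$-close to a
translate of $\bar u^\e$ has a unique representation
\begin{equation}\label{coord}
u(\cdot+\alpha)=U^\e(z)+v,\qquad\langle\psi,v\rangle=\langle\tilde\phi,v\rangle=0,
\end{equation}
with $z$ and $v$ small, and $|z|+\|v\|_{H^1}$ is comparable to the distance from
$u$ to the translates of $\bar u^\e$ (Section \ref{pert}). Along a solution, set
$a(t)=|z(t)|$. Define
\[
V(a)=V(a,\e):=-\int_0^ag(s,\e)\,ds .
\]
The main result of the paper is the following.

\begin{theo}\label{main}
Assume {\rm(H0), (H1), (D1), (D2)}. There are $C,\eta>0$ such that the following
holds for every sufficiently small $\delta>0$. Let $|\e|\le\delta$, and let $u$
solve \eqref{sys} with $a(0)<\delta$ and $\|v(0)\|_{H^1}\le\delta$. Then $u$
exists up to the first time $T_*\in(0,\infty]$ at which $a=\delta$, and:
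\begin{itemize}
\item[\rm(i)] For $0\le t<T_*$,
\begin{multline}\label{lyap}
V(a(t))+\frac1C\Big(\|v(t)\|_{H^1}^2+\int_0^t\big(\|v_x\|_{L^2}^2
+\|e^{-\eta|x|}v\|_{L^2}^2+g(a,\e)^2\big)\,ds\Big)\\
\le V(a(0))+\|v(0)\|_{H^1}^2 .
\end{multline}
\item[\rm(ii)] If $T_*=\infty$, then $\|v(t)\|_{H^1}\to0$, and the limit set of
$a(t)$ is a zero of $g(\cdot,\e)$ or an interval of such zeros.
\item[\rm(iii)] If $T_*=\infty$ and $\|v(0)\|_{L^1}\le\delta$, then $\alpha$ and
$a$ have total variation at most $C\delta$, and so have limits $\alpha_\infty$,
$a_\infty$. If $a_\infty=0$ or $\pa_ag(a_\infty,\e)\ne0$, there is
$t_\infty\in\R$ such that
\[
\|u(\cdot,t)-u^{a_\infty,\e}(\cdot-\alpha_\infty,t+t_\infty)\|_{H^1}\to0
\qquad\text{as }t\to\infty .
\]
\end{itemize}
\end{theo}

Orbital stability of a wave will mean stability, for the $H^1$ distance, of the
set of its translates in $x$ and $t$.

\begin{cor}[Uniqueness and exchange of stability]\label{exch}
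Let $\delta$ be as in Theorem \ref{main} and $|\e|\le\delta$.
\begin{itemize}
\item[\rm(i)] Suppose that $a(t)<\delta$ and $\|v(t)\|_{H^1}\le\delta$ for all
$t$, and that $u(x,t+T)=u(x-x_0,t)$ for some $T>0$, $x_0\in\R$. Then $u$ is a
translate of one of the waves $u^{a,\e}$.
\item[\rm(ii)] Let $g(a_*,\e)=0$, $0\le a_*<\delta$. The wave $u^{a_*,\e}$ is
asymptotically orbitally stable if and only if $(a-a_*)g(a,\e)<0$ for all
$a\ge0$ near $a_*$, $a\ne a_*$. It is orbitally unstable if the opposite strict
inequality holds on one side of $a_*$.
\item[\rm(iii)] Assume {\rm(T)} and $0<a<\delta$. If $\e'(a)>0$, then
$u^{a,\e(a)}$ is asymptotically orbitally stable, with asymptotic phase in $x$
and $t$ for perturbations small in $L^1\cap H^1$. If $\e'(a)<0$, it is orbitally
unstable. The critical shock $\bar u^0$ is asymptotically orbitally stable if
and only if $\e(a)>0$ for all small $a>0$.
\end{itemize}
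\end{cor}

Part (iii) establishes the criterion suggested in \cite{TZ2}, under the original
hypotheses. In the supercritical case no solution escapes.

\begin{cor}[Onset of galloping]\label{super}
Assume also {\rm(T)}, and that $\e(\cdot)$ is strictly increasing for small
$a\ge0$. There is $\delta_1>0$ such that, for $|\e|\le\delta_1$, every solution
with $\|u(0)-\bar u^\e\|_{H^1}<\delta_1$ is global. If $\e\le0$, it converges
orbitally in $H^1$ to $\bar u^\e$. If $\e>0$, it converges orbitally either to
$\bar u^\e$ or to the unique small galloping shock, and the latter occurs for an
open and dense set of data in this ball.
\end{cor}

\begin{rem}
By parabolic smoothing, a perturbation small in $L^2\cap L^\infty$ is small in
$H^1$ at time one, and smallness in $L^1$ is preserved. So the convergence
statements apply to such data. In particular, Corollary \ref{exch}(i) contains
the uniqueness assertion of \cite[Theorem 1.3]{TZ2}, in a weaker norm and with no
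restriction on the period.
\end{rem}

\subsection{Idea of the proof}

The surface $\{U^\e(z)\}$ is not invariant, but it fails to be so only by a term
proportional to $g$ itself. Let $N$ and $G$ be the $L^2$ norms of
$e^{-\eta|x|}v$ in space-time and of $g(a(t),\e)$ in time. We prove
\begin{equation}\label{idea}
V(a(t))+\tfrac12G^2\le V(a(0))+o(1)N^2,\qquad N\le C(\|v(0)\|_{H^1}+G).
\end{equation}
These close without any information on the zeros of $g$. The principle that the
bifurcation function determines the dynamics is classical when there is a center
manifold; see de Oliveira and Hale \cite{OH}.

The second inequality in \eqref{idea} has two parts. Near the shock, we use
weights that grow on incoming modes and decay on outgoing modes. These give $L$
a spectral gap, although the nonlinear problem is not well posed in the weighted
space. This is a variant of the weighted-norm methods of \cite{Sa,PW}, and bounds
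$N$ by the waves entering from $|x|\ge R$. Far from the shock, we use nonlinear
energy estimates with monotone weights, as in Goodman \cite{Go}, and the
interaction functional of Bianchini and Bressan \cite{BB}. These show that the
shock affects the waves entering from $|x|\ge R$ only by an amount exponentially
small in $R$.

For integrable data we repeat the argument in $L^1$. A quadratic change of
variables first removes the coupling of each wave family to the squares of the
others. This is a form of a cancellation familiar from the theory of diffusion
waves \cite{Liu}. The resulting time-integrated bound is related to the vertical
estimates of \cite{YZ}.

\subsection{Discussion and open problems}

We obtain no rates of convergence; for a single spectrally stable wave and
weighted data, these are given in \cite{BSZ}. The second alternative of Theorem
\ref{main}(ii) requires $g(\cdot,\e)$ to vanish on a whole interval, and is
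excluded by (iii) for data small in $L^1$. We do not decide whether it occurs for
other data. Nor do we treat physical viscosity or flow in a duct.

\medskip
{\bf Plan of the paper.} Section \ref{lin} contains the linearized estimates. In
Section \ref{LS} we prove Proposition \ref{red} and derive the perturbation
equations. Section \ref{far} gives the scalar estimates used in the far field.
Theorem \ref{main} is proved in Section \ref{proof}, and the corollaries in
Section \ref{cors}.

\section{Linearized bounds}\label{lin}

\subsection{Notation}\label{notation}

We write $X\lesssim Y$ for $X\le CY$. Constants are independent of $\e$,
$\delta$, the time $T$, and the radius $R\ge1$ introduced below, except that
$C_R$ may depend on $R$. The norm of $L^p(\R\times(0,T))$ is written
$\|\cdot\|_p$.

Fix $\nu>0$ with $|c_k^\pm|\ge4\nu$ and $|c_i^\pm-c_j^\pm|\ge4\nu$ for $i\ne j$.
Choose $\rho\in(0,\nu]$ so small that the following hold.
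\begin{itemize}
\item[(a)] $\bar u^\e-u^\e_\pm$ and its first two derivatives are
$O(e^{-2\rho|x|})$ as $x\to\pm\infty$, uniformly in $\e$.
\item[(b)] On $L^2_\rho$, the points $ik\tau$, $k\in\mathbb Z$, $|k|\ge2$, lie in
the resolvent set of $L$, and $\pm i\tau$ are isolated simple eigenvalues.
Moreover $\phi,\tilde\phi\in H^2_\rho$.
\end{itemize}
Property (a) holds because $u^\e_\pm$ are hyperbolic rest points of the profile
equation. For (b), conjugation by the weight changes $L$ by a first-order
operator with coefficients $O(\rho)$. Large $|k|$ are covered by sectoriality and
the remaining $k$ by perturbation. The perturbed eigenvalue near $i\tau$ has an
eigenfunction in $L^2_\rho\subset L^2$, so it equals $i\tau$. The same applies to
the transpose. By the eigenvalue equations, $\phi$, $\tilde\phi$ and their first
two derivatives are $O(e^{-\rho|x|})$. Finally, set
\[
\eta=\rho/8 .
\]

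\subsection{A spectral gap}

Let $P(x)=P_\pm$ for $\pm x>0$. Let $\varpi\ge0$ be smooth, zero near $0$, and
equal to $|x|$ for $|x|\ge1$. Define the smooth weight and conjugated operator
\[
\Omega=e^{\eta\varpi}P+e^{-\eta\varpi}(I-P),\qquad\bL=\Omega L\Omega^{-1}.
\]

\begin{lem}\label{gap}
Let $p\in\{1,2\}$. The $L^p$ spectrum of $\bL$ in $\{\Re\lambda\ge0\}$ consists
of the isolated, algebraically simple eigenvalues $0,\pm i\tau$, with
eigenfunctions $\Omega\bar u'$, $\Omega\phi$, $\Omega\bar\phi$. The complementary
spectral projection $\Pi_s$ satisfies
\begin{equation}\label{semi}
\|e^{t\bL}\Pi_sf\|_{L^p}+\|e^{t\bL}\Pi_s\pa_xf\|_{L^p}
\le C(1+t^{-1/2})e^{-t/C}\|f\|_{L^p}.
\end{equation}
\end{lem}

\begin{proof}
On each half-line $\Omega$ commutes with $A_\pm$, and
$\Omega(A-A_\pm)\Omega^{-1}$ decays exponentially. So $\bL$ is a sectorial
operator with asymptotically constant coefficients. In an eigenbasis of $A_\pm$
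its limits are diagonal, with entries
\[
(\pa_x+\eta\sgn c)^2-c(\pa_x+\eta\sgn c),\qquad c=c_k^\pm .
\]
Their symbols have real part $-\xi^2-\eta(|c|-\eta)\le-3\eta\nu$. By
\cite[Chapter 5, Theorem A.2]{He}, the spectrum to the right of these curves
consists of isolated eigenvalues of finite multiplicity.

If $\Omega w\in W^{2,p}$, then $w,w'=O(e^{\eta|x|})$, while
$Pw,Pw'=O(e^{-\eta|x|})$. Suppose $Lw=\lambda w$ with $\Re\lambda\ge0$,
$\lambda\ne0$. An outgoing component at $+\infty$, of speed $c>0$, satisfies
\[
w_k''-cw_k'-\lambda w_k=O(e^{-(\rho-\eta)x}).
\]
One characteristic root has negative real part. The other has real part greater
than $c>\eta$, and is excluded by the growth bound. Hence $w_k$ decays
exponentially. The same holds at $-\infty$, so $w\in L^2$, and (D2) applies.
Pairing with $\tilde\phi$ or its conjugate excludes Jordan chains at $\pm i\tau$.

If $Lw=0$, then $w'-Aw=b$ is constant. Applying $P_\pm$ and letting
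$x\to\pm\infty$ gives $P_\pm b=0$, so $b=0$ by (D1). The outgoing components now
satisfy $w_k'-cw_k=O(e^{-(\rho-\eta)|x|})$ and decay as before. Thus $w$ is a
multiple of $\bar u'$. If $Lw=\bar u'$, then $w'-Aw=\bar u+b$, and so
$P_\pm(u_\pm+b)=0$. This gives $u_+-u_-\in\ker P_++\ker P_-$, contrary to (D1).

The first bound in \eqref{semi} now follows from sectoriality. The second follows
from the first and the short-time bound
$\|e^{t\bL}\pa_xf\|_{L^p}\lesssim t^{-1/2}\|f\|_{L^p}$, obtained by Duhamel's
formula from that for the heat equation.
\end{proof}

\subsection{The near-field estimate}

\begin{lem}\label{near}
Let $p\in\{1,2\}$. Let $v\in C([0,T];L^p)$ be real and satisfy
$\langle\psi,v\rangle=\langle\tilde\phi,v\rangle=0$ and
\begin{equation}\label{nearform}
v_t=Lv+\beta(t)\bar u'+n_0+\pa_xn_1,
\end{equation}
with $\beta,n_0,n_1\in L^p$. Set $N_p=\|e^{-\eta|x|}v\|_p$ and
$I_p=\|\mathbf 1_{|x|\ge R}\,e^{-\eta(|x|-R)}Pv\|_p$. Then
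\[
N_p\le C_R\big(\|v(0)\|_{L^p}+\|e^{-\eta|x|}(n_0,n_1)\|_p\big)+Ce^{\eta R}I_p
+Ce^{-\rho R/2}\big(N_p+\|\beta\|_{L^p(0,T)}\big).
\]
\end{lem}

\begin{proof}
Let $0\le\zeta\le1$ vanish for $|x|\le R$ and equal one for $|x|\ge R+1$, with
derivatives bounded uniformly in $R$. Set $M=I-\zeta P$ and $w=Mv$, so that the
distant incoming waves are removed. Then
\[
w_t=Lw+\beta\bar u'-\beta\zeta P\bar u'+M(n_0+\pa_xn_1)+f_0+\pa_xf_1,
\]
where $f_0+\pa_xf_1=[M,L]v$. With $\tilde A=A-A_\pm$ on $\pm x>0$,
\[
f_1=2\zeta'Pv+\zeta[P,\tilde A]v,\qquad
f_0=-\zeta''Pv-\zeta'A_\pm Pv-\zeta'P\tilde Av .
\]
Consequently
\[
\|e^{\eta|x|}(f_0,f_1)\|_p\lesssim e^{\eta R}I_p+e^{-\rho R/2}N_p,\qquad
\|\Omega\zeta P\bar u'\|_{L^p}\lesssim e^{-\rho R/2}.
\]
Also $|\Omega|+|\Omega'|\lesssim e^{\eta|x|}$ and
$|\Omega M|+|(\Omega M)'|\le C_Re^{-\eta|x|}$. Apply $\Pi_s\Omega$ to the
equation, which removes the term $\beta\bar u'$. Duhamel's formula, \eqref{semi}
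and Young's inequality in $t$ then bound $\|\Pi_s\Omega w\|_p$ by the right-hand
side of the claimed estimate.

The functionals $y\mapsto\langle\psi,\Omega^{-1}y\rangle$ and
$y\mapsto\langle\tilde\phi,\Omega^{-1}y\rangle$ are bounded on $L^p$. They are
jointly injective on the real elements of $\ker\Pi_s$, because
$\langle\tilde\phi,\bar u'\rangle=\langle\tilde\phi,\bar\phi\rangle=0$. By the
orthogonality conditions, at each time
\[
\|\Omega w\|_{L^p}\lesssim\|\Pi_s\Omega w\|_{L^p}
+|\langle\psi,\zeta Pv\rangle|+|\langle\tilde\phi,\zeta Pv\rangle| .
\]
Thus $\|\Omega w\|_p\lesssim\|\Pi_s\Omega w\|_p+I_p$. Since $v=w+\zeta Pv$, we
have $N_p\lesssim\|\Omega w\|_p+I_p$.
\end{proof}

\section{The amplitude equation}\label{LS}

\subsection{Proof of Proposition \ref{red}}

We divide by the amplitude as in Crandall and Rabinowitz \cite{CR}, and use
conservation of mass to handle the zero Fourier mode, as in \cite{SS,GS}. Let
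$\TT=\R/2\pi\mathbb Z$, and let $\Phi_k$ denote the Fourier coefficients in
$\theta\in\TT$ of a function $\Phi(x,\theta)$. For $s=1,2$, define the real spaces
\begin{gather*}
X^s=L^2(\TT;H^s_\rho)\cap H^1(\TT;H^{s-2}_\rho),\qquad
Z^s=\Big\{h\in L^2(\TT;H^{s-2}_\rho):\int h_0\,dx=0\Big\},\\
X_0^s=\{\Psi\in X^s:\langle\psi,\Psi_0\rangle=\langle\tilde\phi,\Psi_1\rangle=0\}.
\end{gather*}
Recall that $X^2\subset C(\TT;H^1_\rho)$. Put $\Phi^0=2\Re(e^{i\theta}\phi)$.

\begin{lem}\label{iso}
For $s=1,2$, the map
$\cD(\Psi,\omega',\Gamma')=(\tau\pa_\theta-L)\Psi+\omega'\pa_\theta\Phi^0+\Gamma'\Phi^0$
is an isomorphism from $X_0^s\times\R^2$ onto $Z^s$.
\end{lem}

\begin{proof}
We solve $\cD(\Psi,\omega',\Gamma')=h$ mode by mode. For $|k|\ge2$, property (b)
and the standard elliptic estimates with parameter give a unique solution, with
$\|\Psi_k\|_{H^s_\rho}+|k|\|\Psi_k\|_{H^{s-2}_\rho}\lesssim\|h_k\|_{H^{s-2}_\rho}$.
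For $k=1$, the equation $(i\tau-L)\Psi_1+(\Gamma'+i\omega')\phi=h_1$ determines
$\Gamma'+i\omega'=\langle\tilde\phi,h_1\rangle$, and then $\Psi_1$. The mode
$k=-1$ is its conjugate.

For $k=0$, the zero-mass condition gives $h_0=-f'$ with $f\in H^{s-1}_\rho$, and
the equation becomes $\Psi_0'-A\Psi_0=f$. The operator
$\pa_x-A:H^s_\rho\to H^{s-1}_\rho$ has hyperbolic limits. It is therefore
Fredholm, with index equal to the number of incoming speeds minus $n$ \cite{Pa},
which is one. Its kernel is $\R\bar u'$ by (D1), so it is onto. The condition
$\langle\psi,\Psi_0\rangle=0$ fixes the solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
\emph{Construction.} Let $\cA(a,\e,\Phi)=\int_0^1F_u(\e,\bar u^\e+sa\Phi)\,ds$,
and consider
\begin{equation}\label{G}
\cG:=\omega\pa_\theta\Phi+\Gamma(\Phi-\Phi_0)-\Phi_{xx}
+\pa_x\big(\cA(a,\e,\Phi)\Phi\big)=0,
\qquad\Phi\in2\Re(\xi e^{i\theta}\phi)+X_0^2,
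\end{equation}
for $\xi\in\C$ near $1$. The map $\cG$ takes values in $Z^2$. The derivative of
its last term with respect to $\Phi$ is
$\Psi\mapsto\pa_x(F_u(\e,\bar u^\e+a\Phi)\Psi)$. By (H0) and the embedding of
$X^2$, both $\cG$ and its derivative in $(\Phi,\omega,\Gamma)$ are continuous in
all variables. At $(\xi,a,\e)=(1,0,0)$ there is the solution $(\Phi^0,\tau,0)$,
with linearization $\cD$. The Implicit Function Theorem gives a locally unique
solution $(\Phi,\omega,\Gamma)(\xi,a,\e)$, continuous together with its first
derivatives in $\xi$.

By uniqueness and the symmetries of \eqref{G},
\[
\Phi(re^{i\vartheta},a,\e)(\theta)=r\,\Phi(1,ra,\e)(\theta+\vartheta),\qquad
\Phi(1,-a,\e)(\theta)=-\Phi(1,a,\e)(\theta+\pi),
\]
with the same $\omega,\Gamma$ on both sides. From now on $\xi=1$. The second
identity shows that $\omega$ and $\Gamma$ are even in $a$. Differentiating the
first at $(r,\vartheta)=(1,0)$ shows that $\pa_\theta\Phi$ and $a\pa_a\Phi$ are
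continuous functions of $(a,\e)$ with values in $X^2$, the latter vanishing at
$a=0$. Uniqueness also gives, at $a=0$, that $\Gamma+i\omega=\lambda(\e)$ and
$\Phi=2\Re(e^{i\theta}\phi^\e)$, where $\phi^\e$ is the eigenfunction continuing
$\phi$.

Define $U^\e(ae^{i\theta})=\bar u^\e+a\Phi(a,\e)(\theta)$. By the preceding
paragraph, $U^\e(z)-\bar u^\e$ is $C^1$ in $z$ with values in $H^1_\rho$. Its
derivative is continuous in $(z,\e)$, and $DU^\e(0)z=2\Re(z\phi^\e)$. Equation
\eqref{G} bounds $\Phi_{xx}$ in $C(\TT;L^2_\rho)$, and \eqref{size} follows.
Multiplying \eqref{G} by $a$, we obtain the basic identity
\begin{equation}\label{defect}
\mathcal F(\e,U^\e(z))=DU^\e(z)\big[(\Gamma+i\omega)z\big]+g(a,\e)\,\Delta,
\qquad\Delta:=-\Phi_0-a\pa_a\Phi .
\end{equation}
Here $\|\Delta\|_{H^1_\rho}\to0$ as $a\to0$, uniformly in $\theta,\e$. In
particular $u^{a,\e}$ is a solution when $g=0$.

\emph{Regularity in $(a,\e)$.} Subtract the equations \eqref{G} for two parameter
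values $(a,\e)$ and $(\hat a,\hat\e)$. This gives
\[
\hat\cD(\Phi-\hat\Phi,\omega-\hat\omega,\Gamma-\hat\Gamma)
=-\pa_x\big[\big(\cA(a,\e,\hat\Phi)-\cA(\hat a,\hat\e,\hat\Phi)\big)\hat\Phi\big],
\]
where $\hat\cD$ is the average of the derivative of $\cG$ at $(a,\e)$ along the
segment joining the two solutions. As an operator $X_0^1\times\R^2\to Z^1$, it
depends continuously on both parameter values and is close to $\cD$. So it is
invertible by Lemma \ref{iso}. By (H0), $\cA$ is continuously differentiable in
$(a,\e)$ with values in $L^\infty$. Taking difference quotients, we find that
$(\Phi,\omega,\Gamma)$ is $C^1$ with values in $X^1\times\R^2$.

Under (T), $\pa_\e\Gamma(0,0)=\gamma'(0)>0$, and the last assertion follows from
the Implicit Function Theorem.
\end{proof}

\subsection{Perturbation equations}\label{pert}

The orthogonality conditions in \eqref{coord} are three real equations for
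$(\alpha,z)$. At $u=\bar u$, $\e=0$, their derivative is the invertible map
$(\alpha,z)\mapsto(\alpha-2\Re(z\langle\psi,\phi\rangle),-z)$. So the Implicit
Function Theorem gives the coordinates \eqref{coord}. They are unique, since
$\|\bar u(\cdot+\alpha)-\bar u\|_{L^2}$ is small only for small $\alpha$.
Translating $u$ changes only $\alpha$. Since $\pa_xU^\e(z)$ is bounded in $H^1$,
\begin{equation}\label{lip}
u=U^\e(z')+w\quad\Longrightarrow\quad|\alpha|+|z-z'|+\|v\|_{H^1}\lesssim\|w\|_{H^1}
\end{equation}
for small $z'$ and $w$.

Equation \eqref{sys} is locally well posed for
$u-\bar u^\e\in C([0,T];H^1)\cap L^2(0,T;H^2)$, and solutions continue as long as
$z$ and $v$ stay small \cite{He}. The coordinates $\alpha,z$ are $C^1$ in time.
Suppose that on $[0,T]$
\begin{equation}\label{apriori}
|\e|\le\delta,\qquad|z|\le\delta,\qquad\|v\|_{H^1}\le\delta^{1/2}.
\end{equation}
We write $o(1)$ for quantities tending to zero with $\delta$, uniformly under
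\eqref{apriori}. Abbreviate $U=U^\e(z(t))$ and $g=g(a(t),\e)$, suppress $\e$ in
$F$, and set
\[
\sigma=\dot z-(\Gamma+i\omega)z,\qquad m(t)=\int e^{-\rho|x|}|v|\,dx,\qquad
G_p=\|g\|_{L^p(0,T)} .
\]
Note that $\|m\|_{L^p(0,T)}\lesssim N_p$. By \eqref{defect},
\begin{equation}\label{veq}
v_t=v_{xx}-\big(F(U+v)-F(U)\big)_x+\dot\alpha(U_x+v_x)-DU\sigma+g\Delta .
\end{equation}

Pair \eqref{veq} with $\psi$ and $\tilde\phi$ and integrate by parts. We have
$F(U+v)-F(U)=(A+o(1))v$, while $\langle\tilde\phi,Lv\rangle=0$ and
$\langle\tilde\phi,\bar u'\rangle=0$. Hence
$|\dot\alpha|\lesssim m+|\sigma|+|g|$ and
$|\sigma|\le o(1)(m+|\dot\alpha|+|g|)$, and therefore
\begin{equation}\label{mod}
|\dot\alpha|\lesssim m+|g|,\qquad|\dot a-g|\le|\sigma|\le o(1)(m+|g|).
\end{equation}
The function $a=|z|$ is Lipschitz, and the bound on $\dot a$ holds almost
everywhere, including on the set where $z=0$.

\emph{Far-field form.} Take smooth cutoffs $0\le\chi_\pm\le1$ with
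$\chi_++\chi_-=1$ and $\chi_\pm=0$ for $\pm x\le-1$. Let $\mathsf R_\pm$ be a
matrix of eigenvectors of $A^\e_\pm$, continuous in $\e$. Define
\[
Y^\pm=\chi_\pm\mathsf R_\pm^{-1}v,\qquad
Q^\pm(Y)=\mathsf R_\pm^{-1}\big(F(u^\e_\pm+\mathsf R_\pm Y)-F(u^\e_\pm)
-A^\e_\pm\mathsf R_\pm Y\big).
\]
Then $v=\mathsf R_+Y^++\mathsf R_-Y^-$, and $Q^\pm\in C^2$ vanishes at $0$
together with its derivative. We usually omit the sign. With $c_k^\e$ the
eigenvalues of $A^\e_\pm$, we have on the whole line
\begin{equation}\label{Yeq}
\cT_kY_k+\pa_xQ_k(Y)=\ell_k,\qquad\cT_k:=\pa_t+(c_k^\e-\dot\alpha)\pa_x-\pa_x^2,
\end{equation}
where $\ell=\ell^0+\pa_x\ell^1$ and
\begin{equation}\label{ell}
|\ell^0|+|\ell^1|\lesssim e^{-\rho|x|}(|v|+m+|g|),\qquad
|\ell|\lesssim e^{-\rho|x|}(|v|+|v_x|+m+|g|).
\end{equation}
Indeed, the errors due to the cutoff are supported in $|x|\le1$. The terms
$\dot\alpha U_x$, $DU\sigma$ and $g\Delta$ are bounded using \eqref{mod}. What
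remains, for $\pm x\ge1$, is the derivative of
\[
F(U+v)-F(U)-F(u^\e_\pm+v)+F(u^\e_\pm).
\]
This expression is $O(|U-u^\e_\pm||v|)$, and its derivative is
$O(|U_x||v|+|U-u^\e_\pm||v_x|)$.

\emph{Near-field form.} By \eqref{mod}, equation \eqref{veq} also has the form
\eqref{nearform}, with
\[
\beta=\dot\alpha,\qquad|n_1|\le o(1)|v|,\qquad|n_0|\le o(1)e^{-\rho|x|}(m+|g|).
\]
Let $\tilde I_p$ be the supremum of $\|Y^\pm_k\|_{L^p(\mathcal I\times(0,T))}$
over incoming modes and unit intervals $\mathcal I\subset\{\pm x\ge R\}$. The
incoming projections of $A^\e_\pm$ are $P_\pm+o(1)$, so
$I_p\lesssim\tilde I_p+o(1)e^{\eta R}N_p$. Lemma \ref{near} now gives
\begin{equation}\label{key}
N_p\le C_R\|v(0)\|_{L^p}+Ce^{\eta R}\tilde I_p
+\big(Ce^{-\rho R/2}+C_R\,o(1)\big)(N_p+G_p)
\end{equation}
for $p=2$, and also for $p=1$ when $v\in C([0,T];L^1)$.

\section{Far-field bounds}\label{far}

Fix one of the signs $\pm$, and set
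\[
K(s)=\min(1,e^{\nu s}),\qquad K_R(x)=K(\pm x-R).
\]
Since $\rho\le\nu$,
\begin{equation}\label{KR}
K_R(x)\,e^{-\rho|x|/2}\le e^{-\rho R/2}.
\end{equation}
The interaction bound below is that of \cite[Lemma 7.1]{BB}. We include its proof.

\begin{lem}\label{trans}
Let $0\le w_k\in C([0,T];L^1)\cap L^2(0,T;H^1)$, $1\le k\le n$, satisfy
\[
\pa_tw_k+\pa_x(b_kw_k)-\pa_x^2w_k\le S_k
\]
in distributions, where $|b_k-c_k^\pm|\le\nu$ and $0\le S_k\in L^1$. Put
$\mu_k=\|w_k(0)\|_{L^1}+\|S_k\|_1$. Then
\begin{equation}\label{t1}
\sup_t\|w_k\|_{L^1}\le\mu_k,\qquad\nu\sup_y\int_0^Tw_k(y,t)\,dt\le\mu_k,\qquad
\nu\|w_iw_j\|_1\le\mu_i\mu_j\quad(i\ne j).
\end{equation}
If $c_k^\pm$ is incoming and $\pm y\ge R$, then
\begin{equation}\label{t2}
\nu\int_0^Tw_k(y,t)\,dt\le\|w_k(0)\|_{L^1}+\|K_RS_k\|_1 .
\end{equation}
\end{lem}

\begin{proof}
Integration in $x$ gives the first bound. We have $K'\ge0$ and
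$K''=\nu K'-\nu\delta_0$, with $\delta_0$ the Dirac mass. The computations below
are justified by mollifying $K$, since $w_k$ is continuous in $x$ for almost
every $t$.

Let $\varsigma=-\sgn c_k^\pm$. Since $\varsigma b_k+\nu\le0$,
\[
\frac d{dt}\int K(\varsigma(x-y))w_k\,dx+\nu w_k(y,t)\le\int K(\varsigma(x-y))S_k\,dx .
\]
This gives the second bound in \eqref{t1}. For an incoming mode $\varsigma=\pm1$,
and $K(\pm(x-y))\le K_R(x)$ when $\pm y\ge R$. This gives \eqref{t2}.

If $c_i^\pm>c_j^\pm$, then $b_j(x')-b_i(x)+2\nu\le0$ for all $x,x'$. Hence
\[
\frac d{dt}\iint K(x'-x)w_i(x)w_j(x')\,dx\,dx'+2\nu\int w_iw_j\,dx
\le\mu_j\|S_i(t)\|_{L^1}+\mu_i\|S_j(t)\|_{L^1}.
\]
Integration in time gives $2\nu\|w_iw_j\|_1\le2\mu_i\mu_j$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We shall use the following consequence of Taylor's formula. If $f\in C^2$ and
$f(0)=0$, then, for small $X,X'$,
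\begin{equation}\label{mixed}
|f(X+X')-f(X)-f(X')|\lesssim|X||X'| .
\end{equation}
The standard basis of $\R^n$ is denoted $\mathbf e_1,\dots,\mathbf e_n$.

\subsection{Key estimate: proof of (i)}\label{L2}

Set $E_0=\|v(0)\|_{H^1}$ and
\[
\cE^2=\sup_{t\le T}\|v\|_{H^1}^2+\|v_x\|_2^2+N_2^2 .
\]
Let $T\le T_*$ be a finite time up to which the solution exists and
$\cE\le\delta^{1/2}$. Then \eqref{apriori} holds.

\emph{Step 1: an energy identity for each family.} Let $Y^{(k)}=Y-Y_k\mathbf e_k$.
By \eqref{mixed},
\[
Q_k(Y)=Q_k(Y_k\mathbf e_k)+Q_k(Y^{(k)})+r_k,\qquad|r_k|\lesssim|Y_k||Y^{(k)}| .
\]
For $H\in C^{1,1}(\R)$ with $H(0)=H'(0)=0$, equation \eqref{Yeq} gives
\begin{equation}\label{ent}
\cT_kH(Y_k)+\pa_xq_k+H''(Y_k)(\pa_xY_k)^2
=H'(Y_k)\big(\ell_k-\pa_xQ_k(Y^{(k)})\big)+H''(Y_k)r_k\pa_xY_k,
\end{equation}
where $q_k=H'(Y_k)r_k+\int_0^{Y_k}H'(s)\,\pa_kQ_k(s\mathbf e_k)\,ds$.

Take $H(s)=s^2$. Then $q_k=O(|Y|)Y_k^2$, which is a small change of the transport
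speed. So $w_k=Y_k^2$ satisfies the hypotheses of Lemma \ref{trans} with
\[
S_k=C|Y_k|\big(|\ell|+|Y^{(k)}||Y_x|\big).
\]

\emph{Step 2: interactions.} Let $J$ be the maximum of $\|Y_i^\pm Y_j^\pm\|_2$
over $i\ne j$ and both signs. By \eqref{ell}, \eqref{KR} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{Sk}
\|S_k\|_1\lesssim N_2(\cE+G_2)+J\cE,\qquad
\|K_RS_k\|_1\lesssim e^{-\rho R/2}N_2(\cE+G_2)+J\cE .
\end{equation}
The interaction bound in \eqref{t1} gives
$J\lesssim\max\mu_k\lesssim\cE^2+G_2^2+J\cE$. Since $\cE$ is small,
\begin{equation}\label{J}
J+\max\mu_k\lesssim\cE^2+G_2^2,\qquad J\cE\le o(1)(\cE^2+G_2^2).
\end{equation}

\emph{Step 3: total energy.} Integrating \eqref{ent} and summing over $k$ and
both signs,
\[
\sup_t\|v\|_{L^2}^2+\|v_x\|_2^2\lesssim E_0^2+N_2(\cE+G_2)+o(1)(\cE^2+G_2^2).
\]
Next, $(F(U+v)-F(U))_x=O(|v_x|+|U_x||v|)$. Pairing \eqref{veq} with $-v_{xx}$ and
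using \eqref{mod}, we get
\begin{equation}\label{H1}
\frac d{dt}\|v_x\|_{L^2}^2\le C\big(\|v_x\|_{L^2}^2+\|e^{-\eta|x|}v\|_{L^2}^2+g^2\big).
\end{equation}
Together these give
\begin{equation}\label{EN}
\cE\lesssim E_0+N_2+G_2 .
\end{equation}

\emph{Step 4: local energy.} By \eqref{t2}, \eqref{Sk} and \eqref{J},
\[
\tilde I_2\lesssim E_0+\big(e^{-\rho R/4}+o(1)\big)(\cE+G_2).
\]
Insert this in \eqref{key}. Since $\eta=\rho/8$,
\[
N_2\le C_RE_0+\big(Ce^{-\rho R/8}+C_R\,o(1)\big)(\cE+G_2).
\]
Fix $R$ large and then take $\delta$ small. With \eqref{EN}, we obtain
\begin{equation}\label{EG}
\cE^2\le C_0(E_0^2+G_2^2).
\end{equation}

\emph{Step 5: the potential.} By \eqref{mod}, almost everywhere
\[
\frac d{dt}V(a)=-g\dot a\le-\tfrac12g^2+o(1)m^2 .
\]
By \eqref{EG}, the integral of the last term is at most $(E_0^2+G_2^2)/8$ for
small $\delta$. Integrating, and adding \eqref{EG} divided by $8C_0$, we find
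\[
V(a(T))+\frac{G_2^2}4+\frac{\cE^2}{8C_0}\le V(a(0))+E_0^2 .
\]
This is \eqref{lyap}. Since $|V|\lesssim\delta^2$ on $[0,\delta]$, it also gives
\begin{equation}\label{small}
\cE+G_2\lesssim\delta .
\end{equation}
This improves the assumption $\cE\le\delta^{1/2}$. As $\cE$ is continuous in $T$,
the solution and the estimates continue up to $T_*$. \qed

\subsection{Convergence: proof of (ii)}

The bounds above now hold with $T=\infty$. The function $t\mapsto g(a(t),\e)$ is
Lipschitz and square integrable, so it tends to zero. The limit set of $a(t)$ is
therefore a compact connected set of zeros of $g$.

The function $\|v_x\|_{L^2}^2$ is integrable, and by \eqref{H1} its derivative is
bounded above by an integrable function. Hence $\|v_x\|_{L^2}\to0$, and so
$\|v\|_{L^\infty}\to0$.

It remains to prove decay in $L^2$. For $\kappa>0$, let $H_\kappa(s)=s^2$ for
$|s|\le\kappa$ and $H_\kappa(s)=2\kappa|s|-\kappa^2$ otherwise. This function is
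convex, and $|H_\kappa'(s)|+|s|H_\kappa''(s)\le4\min(|s|,\kappa)$. For large $t$
we have $H_\kappa(Y_k)=Y_k^2$ everywhere. So \eqref{ent} gives
\[
\limsup_{t\to\infty}\|Y_k\|_{L^2}^2\le\int H_\kappa(Y_k(0))\,dx
+C\int_0^\infty\!\!\int\min(|Y_k|,\kappa)\big(|\ell|+|Y^{(k)}||Y_x|\big)\,dx\,dt .
\]
Since $S_k\in L^1$, the right-hand side tends to zero with $\kappa$ by dominated
convergence. \qed

\subsection{Asymptotic phase: proof of (iii)}

By Duhamel's formula for the heat equation, $v\in C([0,T];L^1)$ for every finite
$T$. Our aim is to bound $N_1+G_1$ independently of $T$.

\emph{Step 1: change of variables.} For each sign, set
\[
W_k=Y_k+\sum_{i\ne k}\frac{Q_k(Y_i\mathbf e_i)}{c_k^\e-c_i^\e},\qquad
\tilde B_k(Y)=Q_k(Y)-\sum_{i\ne k}Q_k(Y_i\mathbf e_i).
\]
The map $Y\mapsto W$ is a local $C^2$ diffeomorphism tangent to the identity. Let
$B_k(W)=\tilde B_k(Y(W))$. For $q(s)=Q_k(s\mathbf e_i)$, equation \eqref{Yeq}
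gives
\[
\cT_kq(Y_i)=(c_k^\e-c_i^\e)\pa_xq(Y_i)+q'(Y_i)\big(\ell_i-\pa_xQ_i(Y)\big)
-q''(Y_i)(\pa_xY_i)^2 .
\]
It follows that
\[
\cT_kW_k+\pa_xB_k(W)=\ell_k+O\big(|Y||\ell|+|Y|^2|Y_x|+|Y_x|^2\big).
\]

By \eqref{mixed}, $B_k(W)=\sum_iB_k(W_i\mathbf e_i)+\tilde r_k$, with
$|\tilde r_k|\lesssim\sum_{i\ne j}|W_iW_j|$. The term $i=k$ is $W_k$ times a
$C^1$ function of $W_k$ vanishing at zero, and we include it in the transport
speed. For $i\ne k$, we claim that
\[
\frac d{ds}B_k(s\mathbf e_i)=O(s^2).
\]
Indeed, the curve $Y(s\mathbf e_i)$ is $s\mathbf e_i+O(s^2)$, with tangent
$\mathbf e_i+O(s)$. The function $\tilde B_k$ vanishes on the $i$th axis, and
hence so does $\pa_i\tilde B_k$. Along the curve, therefore,
$\pa_i\tilde B_k=O(s^2)$ and $D\tilde B_k=O(s)$, which proves the claim. Thus
$\pa_xB_k(W_i\mathbf e_i)=O(|Y|^2|Y_x|)$, and we arrive at
\begin{equation}\label{Weq}
\pa_tW_k+\pa_x(b_kW_k)-\pa_x^2W_k=\ell_k^0+s_k+\pa_xf_k,\qquad f_k=\ell^1_k-\tilde r_k,
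\end{equation}
where $|b_k-c_k^\pm|\le\nu$, $|\pa_xb_k|\lesssim|Y_x|$ and
$|s_k|\lesssim|Y||\ell|+|Y|^2|Y_x|+|Y_x|^2$.

Define
\[
M_1=\sup_{t\le T}\|v\|_{L^1},\qquad J_1=\sum_\pm\sum_{i\ne j}\|W^\pm_iW^\pm_j\|_1,
\qquad\cE_1=M_1+N_1+G_1+J_1 .
\]
The Gagliardo--Nirenberg inequality
$\|Y\|_{L^4}^2\lesssim\|Y\|_{L^1}\|Y_x\|_{L^2}$ and \eqref{small} give
\begin{equation}\label{s}
\|s_k\|_1\lesssim\delta^2(1+M_1).
\end{equation}

\emph{Step 2: the source in divergence form.} Let $h_k$ solve
\[
\pa_th_k+\pa_x(b_kh_k)-\pa_x^2h_k+\Lambda h_k=\pa_xf_k,\qquad h_k(0)=0 .
\]
Equivalently, $h_k=\mathcal K_x*(f_k-b_kh_k)$, a space-time convolution with
$\mathcal K=e^{-\Lambda t}(4\pi t)^{-1/2}e^{-x^2/4t}$. We have
$\iint e^{\nu|x|}|\mathcal K_x|\,dx\,dt\to0$ as $\Lambda\to\infty$, and
$K_R(x)\le e^{\nu|x-y|}K_R(y)$. So we may fix $\Lambda$, independently of $R$,
$T$ and $\delta$, such that this equation is a contraction in each of the norms
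below. Using \eqref{ell}, \eqref{KR} and \eqref{small}, we obtain
\begin{equation}\label{h}
\begin{gathered}
\sup_t\|h_k\|_{L^1\cap L^\infty}\lesssim\delta,\qquad\|h_k\|_1\lesssim N_1+G_1+J_1,\\
\|K_Rh_k\|_1\lesssim e^{-\rho R/2}(N_1+G_1)+J_1 .
\end{gathered}
\end{equation}
The difference $W_k-h_k$ solves \eqref{Weq} with right-hand side
$\ell_k^0+s_k+\Lambda h_k$. By Kato's inequality, Lemma \ref{trans} applies to
\[
w_k=|W_k-h_k|,\qquad S_k=|\ell_k^0|+|s_k|+\Lambda|h_k| ,
\]
and now $\mu_k\lesssim\delta+\delta^2M_1+N_1+G_1+J_1$.

\emph{Step 3: closing the estimates.} We have $|W_k|\le w_k+|h_k|$ and
$|W_iW_j|\le w_iw_j+C\delta(|h_i|+|h_j|)$. So \eqref{t1} and \eqref{h} give
\begin{equation}\label{MJ}
M_1\lesssim\delta+N_1+G_1+J_1,\qquad J_1\lesssim(\delta+\cE_1)^2 .
\end{equation}
By change of variables,
\[
\int_0^T\dot a\,\sgn g(a,\e)\,dt=\int_{a(0)}^{a(T)}\sgn g(s,\e)\,ds\le\delta .
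\]
With \eqref{mod}, this gives
\begin{equation}\label{G1}
G_1\le\delta+o(1)\cE_1 .
\end{equation}

Finally, $|Y_k|\le w_k+|h_k|+C|Y|^2$. By Section \ref{L2}, specifically
\eqref{t1}, \eqref{J} and \eqref{small}, we have
$\sup_y\int_0^T|Y(y,t)|^2dt\lesssim\delta^2$. Hence \eqref{t2} and
\eqref{s}--\eqref{MJ} give
$\tilde I_1\lesssim\delta+\cE_1^2+e^{-\rho R/2}\cE_1$. By \eqref{key} with $p=1$,
\begin{equation}\label{N1}
N_1\le C_R(\delta+\cE_1^2)+\big(Ce^{-\rho R/4}+C_R\,o(1)\big)\cE_1 .
\end{equation}
Fix $R$ large and then take $\delta$ small. Then \eqref{MJ}--\eqref{N1} yield
$\cE_1\le C(\delta+\cE_1^2)$. Since $\cE_1$ is continuous in $T$ and is at most
$\delta$ at $T=0$, we conclude that $\cE_1\lesssim\delta$ for all $T$.

\emph{Step 4: conclusion.} By \eqref{mod}, $\dot\alpha$, $\dot a$ and $\sigma$
have norm $O(\delta)$ in $L^1(0,\infty)$. Thus $\alpha$ and $a$ converge. If
$a_\infty=0$, the last assertion follows from (ii). If $a_\infty>0$ and
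$\pa_ag(a_\infty,\e)\ne0$, then for large $t$ the difference $|a-a_\infty|$ is
bounded by a multiple of $|g|$, so it is integrable. Write $z=ae^{i\theta}$ for
large $t$. Then
\[
|\dot\theta-\omega(a_\infty,\e)|\le C|a-a_\infty|+|\sigma|/a
\]
is integrable, and $\theta(t)-\omega(a_\infty,\e)t$ converges. Together with
(ii), this completes the proof. \qed

\section{Exchange of stability: proofs of the corollaries}\label{cors}

\begin{proof}[Proof of Corollary \ref{exch}]
(i) The coordinates $z$ and $v$ are periodic in time. The integral in
\eqref{lyap} is bounded, so $v\equiv0$ and $g\equiv0$. By \eqref{mod},
$\dot\alpha=0$ and $\dot z=i\omega z$.

(ii) Suppose $(a-a_*)g<0$ near $a_*$, so that $V$ has a strict local minimum
there. For data close to the orbit, \eqref{lip} shows that $|a(0)-a_*|$ and
$V(a(0))-V(a_*)+\|v(0)\|_{H^1}^2$ are small. By \eqref{lyap} and continuity,
$a(t)$ stays close to $a_*$ and $v(t)$ stays small. Theorem \ref{main}(ii) then
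gives $a(t)\to a_*$ and $v(t)\to0$.

Suppose instead that $g>0$ on $(a_*,a_1]$, with $a_1<\delta$. Take the data
$U^\e(b)$, with $b>a_*$ arbitrarily close to $a_*$. Then $v(0)=0$, so
$V(a(t))\le V(b)$. Since $V$ is strictly decreasing on $[a_*,a_1]$, we have
$a(t)\ge b$ until $a$ reaches $a_1$. It must reach $a_1$, by Theorem
\ref{main}(ii), because $g$ has no zero in $[b,a_1]$. By \eqref{lip}, the solution
leaves a fixed neighborhood of the orbit. The other side is treated in the same
way.

If the wave is asymptotically orbitally stable, then $a_*$ is an isolated zero of
$g$, since nearby zeros give other periodic orbits. So $g$ has a strict sign on
each side of $a_*$, and the preceding paragraph determines these signs.

(iii) Since $\e'(0)=0$, we have $|\e(a)|\le\delta$ for $a\le\delta$. By
Proposition \ref{red}, $\pa_ag(a,\e(a))$ is a negative multiple of $\e'(a)$, and
$g(a,0)$ is a negative multiple of $\e(a)$. Apply (ii) and Theorem
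\ref{main}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{super}]
Fix a small $\delta$. Since $g(a,0)<0$ on $(0,\delta]$, we have $V(\delta,0)>0$.
For $\delta_1$ small, all the data and parameters in question satisfy
$V(a(0),\e)+\|v(0)\|_{H^1}^2<V(\delta,\e)$. So $T_*=\infty$ by \eqref{lyap}. The
only zeros of $g(\cdot,\e)$ in $[0,\delta]$ are $0$ and, when $\e>0$, the
solution of $\e(a)=\e$. Convergence now follows from Theorem \ref{main}(ii). The
galloping shock is asymptotically orbitally stable by Corollary \ref{exch}(ii),
so its basin is open.

To prove density, fix $\e>0$, so that $\gamma=\gamma(\e)>0$. Constants may now
depend on $\e$. Let $u$ be a solution with $a(t)\to0$, and let $\Pi$ be the
spectral projection of $L(\e)$ for $\lambda(\e),\overline{\lambda(\e)}$. By (T),
there is an equivalent norm $|w|_*=|\Pi w|_*+|(I-\Pi)w|_*$ on $H^1$ in which
$e^{L(\e)}$ multiplies $|\Pi w|_*$ by $e^\gamma$, and $|(I-\Pi)w|_*$ by at most
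$e^{\gamma/2}$.

For another solution $\hat u$, set $w(x,t)=(\hat u-u)(x+\alpha(t),t)$. We know
that $\dot\alpha\to0$ and that $u(\cdot+\alpha(t),t)-\bar u^\e\to0$ in $H^1$. So
$\|w_t-L(\e)w\|_{L^2}/\|w\|_{H^1}\to0$ as $t\to\infty$ and $\|w\|_{H^1}\to0$. By
Duhamel's formula, in the same limit,
\[
|w(t+1)-e^{L(\e)}w(t)|_*\big/|w(t)|_*\to0 .
\]
Let $\kappa\in(0,1)$. If $s$ is small enough and $T$ large enough, then for
$t\ge T$ and $|w(t)|_*\le s$, a unit time step preserves the cone
\[
\mathcal C=\{|(I-\Pi)w|_*\le\kappa|\Pi w|_*\},
\]
and on $\mathcal C$ it multiplies $|\Pi w|_*$ by a factor between $e^{\gamma/2}$
and $2e^\gamma$. Given $s$, we also take $T$ so large that
$\|u(\cdot+\alpha(t),t)-\bar u^\e\|_{H^1}\le\kappa s$ for $t\ge T$.

The derivative at $u(0)$ of the time-$T$ map has dense range in $H^1$. Indeed, a
functional annihilating the range is the value at time $T$ of a solution of the
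adjoint equation $-y_t=y_{xx}+F_u(u)^{\mathsf T}y_x$ that vanishes at time $0$.
Such a solution is zero, by backward uniqueness for the heat equation with bounded
lower-order coefficients \cite{LM}. Hence there are data $\hat u(0)$ arbitrarily
close to $u(0)$ for which $0\ne w(T)\in\mathcal C$ and $|w(T)|_*<s$. At some later
time $t_1$, we then have $w(t_1)\in\mathcal C$ and $s\le|w(t_1)|_*\le Cs$.

The range of $\Pi$ is the range of $DU^\e(0)$. So, for $s$ small depending on
$\kappa$, a translate of $\hat u(t_1)$ lies within $C\kappa s$ of some $U^\e(z')$
with $s/C\le|z'|\le Cs$. Here $C$ is independent of $\kappa$ and $s$. Since
$V(a)\le-\gamma a^2/4$ for small $a$, \eqref{lip} gives, for $\kappa$ small,
\[
V(\hat a(t_1))+\|\hat v(t_1)\|_{H^1}^2\le-s^2/C+C\kappa^2s^2<0 .
\]
By \eqref{lyap}, applied from time $t_1$, $V(\hat a(t))$ remains below a negative
constant. Thus $\hat a(t)\not\to0$, and $\hat u$ converges orbitally to the
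galloping shock.
\end{proof}

\end{document}
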